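# A short proof of concentration and quantization for Ginzburg–Landau-type minimizers in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canevari, Fu and Wang proved that, for a vacuum manifold with finite fundamental group, the normalized energy of Ginzburg–Landau-type minimizers concentrates on a stationary rectifiable varifold of codimension two with quantized density. We give a short proof of their theorem under the same hypotheses. The two main competitors are obtained by composing the minimizer with an explicit map and averaging over translations. They replace the Luckhaus-type lemmas, the differential inequality and the Sobolev homotopy theory of the original proof.

## 1. Introduction

### 1.1. The theorem

Let $n\ge3$ and $d=n-2$, and let $\Omega\subset\mathbb R^n$ be a bounded domain. Let $\mathcal N\subset\mathbb R^m$ be a smooth closed connected submanifold with **finite fundamental group**. Let $f\in C^\infty(\mathbb R^m,[0,\infty))$ satisfy $f^{-1}(0)=\mathcal N$ and $\liminf_{|y|\to\infty}f(y)>0$, and suppose that $D^2f$ is positive definite on the normal spaces of $\mathcal N$. Put
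$$e_\varepsilon(u)=\tfrac12|\nabla u|^2+\varepsilon^{-2}f(u),\qquad E_\varepsilon(u,U)=\int_Ue_\varepsilon(u).$$
We use the same notation on domains of other dimensions, and omit $\varepsilon$ when it is clear. A *local minimizer* minimizes the energy, for its own boundary values, on every ball compactly contained in its domain.

For a free homotopy class $\sigma\in[\mathbb S^1,\mathcal N]$, let
$$|\sigma|_*=\inf\sum_j\frac12\int_{\mathbb S^1}|\gamma_j'|^2 .$$
The infimum is over continuous maps from a disc with finitely many holes into $\mathcal N$ that have class $\sigma$ on the outer circle and restrict to $H^1$ loops $\gamma_j$ on the inner circles. This is the norm of [CFW] and the singular energy of [MRS]. It takes finitely many values. We write $\omega_d$ for the volume of the unit ball of $\mathbb R^d$.

**Theorem 1** ([CFW, Theorem 1.2]). *Let $\varepsilon_i\to0$, and let $u_i$ be local minimizers of $E_{\varepsilon_i}$ in $\Omega$ with*
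$$E_{\varepsilon_i}(u_i,\Omega)\le M(|\log\varepsilon_i|+1),\qquad \|u_i\|_{L^\infty}\le M .$$
*Suppose that $|\log\varepsilon_i|^{-1}e_{\varepsilon_i}(u_i)\,dx\rightharpoonup\mu_*$ as measures on $\overline\Omega$. Set $\mu=\mu_*\llcorner\Omega$ and $S=\Omega\cap\operatorname{supp}\mu_*$. Then the following hold, with $C=C(n,f,\mathcal N,M)$.*

1. *$S$ is $d$-rectifiable and $\mathcal H^d(S)\le C$.*
2. *$\mu=\Theta\,\mathcal H^d\llcorner S$, where $\Theta(x)=\lim_{r\to0}\mu(B_r(x))/(\omega_dr^d)$. The associated varifold is stationary, and for $\mathcal H^d$-a.e. $x\in S$,*
$$\Theta(x)\in\{|\sigma|_*:\sigma\in[\mathbb S^1,\mathcal N]\}.$$
3. *If $\overline B_{20r}(x)\subset\Omega\setminus S$, then $\limsup_iE_{\varepsilon_i}(u_i,B_r(x))\le Cr^d$. Hence, by a finite covering, $\limsup_iE_{\varepsilon_i}(u_i,U)\le C_U$ for every open $U\Subset\Omega\setminus S$.*
4. *A subsequence of $(u_i)$ converges strongly in $H^1_{\rm loc}(\Omega\setminus S)$ to an $\mathcal N$-valued local minimizer $u_*$ of the Dirichlet energy. The set $\operatorname{sing}(u_*)$ is $(n-3)$-rectifiable, and the convergence is locally uniform in $\Omega\setminus(S\cup\operatorname{sing}(u_*))$.*

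The assertions concern the part of $\operatorname{supp}\mu_*$ inside $\Omega$, as does their proof in [CFW, Proposition 5.4]. This is necessary. For example, replace $f$ by $f(y)+t^2/2$ on $\mathbb R^{m+1}$ and fix $y_0\in\mathcal N$. The maps $(y_0,\sqrt{\varepsilon|\log\varepsilon|}\,e^{-x_1/\varepsilon})$ are then minimizers on $(0,1)^n$, and $\operatorname{supp}\mu_*$ is a whole face of the cube.

### 1.2. Previous work

The classical case $\mathcal N=\mathbb S^1$ is treated in [BBH, LR, BBO], and general targets in two dimensions in [MRS]. For $n=3$, Theorem 1 goes back to Canevari [C] for the Landau–de Gennes model. A three-dimensional $p$-harmonic analogue for finite fundamental groups is proved in [BSV].

To my knowledge, the only previous proof in all dimensions is that of [CFW]. Its three-dimensional sequel [CFW2] follows the same scheme. The proof in [CFW] has two difficult parts.

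* **Clearing-out:** energy that is small compared with $|\log\varepsilon|$ is bounded. This uses a Luckhaus-type lemma on spheres with an energy-dependent mesh, vortex lower bounds on the cells, lifting and extension theorems for Sobolev maps, and a nonlinear differential inequality.
* **Quantization of $\Theta$:** this uses a second Luckhaus-type lemma on cylinders, a homotopy class for $H^1$ maps on $\mathbb S^1\times B^{d}$, and an extension theorem on cylinders.

### 1.3. What is new

The theorem is theirs. What is new is the proof of these two parts.

* Lemma 3 is a comparison inequality on balls where the set on which $u$ is far from $\mathcal N$ has small volume. The competitor is given by two formulas, (3.1) and (3.3).
* Proposition 4 deduces clearing-out from Lemma 3 and monotonicity. It needs no vortex lower bound, and the mesh is a fixed fraction of the radius.
* Section 6 proves quantization from a single planar slice. The homotopy classes of different slices are never compared.

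The argument treats all $n\ge3$ at once. It uses no lemma from [CFW], and it also avoids Preiss's theorem.

Several classical ideas enter. Averaging over translated grids comes from Federer and Fleming [FF]. Lemma 2 is the projection argument of Hardt, Kinderlehrer and Lin [HL, HKL], applied on the universal cover as in [C, BSV]. The selection of scales and the covering in Proposition 4 are modelled on [LR, BBO], and the final absorption is Simon's [S2]. Section 5 follows Ambrosio and Soner [AS]. Section 6 uses the opening device of Brezis and Li [BL], and closes a cylinder with a cone as in [C, CFW]. All these steps are proved below.

### 1.4. Quoted results

Apart from standard elliptic theory, measure theory and topology, we use three facts.

**Fact 1: the planar problem with a fixed datum** ([MRS, §5 and §6.1]). *Let $I_\varepsilon(\gamma)$ be the minimum of $E_\varepsilon$ on the unit disc with boundary values $\gamma$. If $\gamma\in H^1(\mathbb S^1,\mathcal N)$ has class $\sigma$, then $I_\varepsilon(\gamma)=|\sigma|_*|\log\varepsilon|+O(1)$ as $\varepsilon\to0$.*

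The upper bound is elementary: fix a map on the perforated disc and put $\min(1,|y|/\varepsilon)\,\gamma_j(y/|y|)$ in the holes. The lower bound is also quoted from [MRS] in [CFW].

**Fact 2: the bounded-energy regime** ([CL, Proposition B.1 and Theorem 1.2], [SU], [NV]; see also [CLR]). *Let $\varepsilon_i\to0$, and let $u_i$ minimize $E_{\varepsilon_i}$ in a ball, with uniformly bounded energies and $L^\infty$ norms. Then a subsequence converges strongly in $H^1_{\rm loc}$ to an $\mathcal N$-valued local minimizer $u_*$ of the Dirichlet energy. The convergence is locally uniform off $\operatorname{sing}(u_*)$, which is $(n-3)$-rectifiable.*

As in [CFW], this serves only to deduce assertion 4 from assertion 3.

**Fact 3: the tangent plane criterion** ([S1, Theorem 11.8]). *For a Radon measure $\mu$, put $\mu_{x,r}(U)=r^{-d}\mu(x+rU)$. Suppose that for $\mu$-a.e. $x$ there are a $d$-plane $V_x$ and $\Theta(x)\in(0,\infty)$ such that $\mu_{x,r}\rightharpoonup\Theta(x)\mathcal H^d\llcorner V_x$ as $r\to0$. Then $\mu=\Theta\,\mathcal H^d\llcorner S'$ for a $d$-rectifiable set $S'$ whose approximate tangent plane is $V_x$ almost everywhere.*

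## 2. Preliminaries

Unless stated otherwise, $c,C>0$ depend only on $n,f,\mathcal N,M$. Fix $\delta>0$ such that, on the $3\delta$-neighbourhood of $\mathcal N$, the nearest point projection $\Pi$ is smooth and
$$c\operatorname{dist}(\cdot,\mathcal N)^2\le f\le C\operatorname{dist}(\cdot,\mathcal N)^2.\tag{2.1}$$
Outside the $\delta/2$-neighbourhood we have $f\ge c$.

### 2.1. Monotonicity

In Sections 2–4, $u$ is a local minimizer of $E_\varepsilon$ with $|u|\le M$, considered on balls compactly contained in its domain. It is a smooth solution of $\Delta u=\varepsilon^{-2}Df(u)$. Interior estimates give
$$|\nabla u(x)|\le C/\varepsilon\quad\text{whenever }B_\varepsilon(x)\text{ lies in the domain}.\tag{2.2}$$
Define the bad set and two scale-invariant quantities:
$$Z=\{\operatorname{dist}(u,\mathcal N)>\delta\},\qquad \theta(x,r)=\frac{E(u,B_r(x))}{r^{d}},\qquad b(x,r)=\frac{|Z\cap B_r(x)|}{\varepsilon^2r^{d}} .$$
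The stress tensor $T_{jk}=e(u)\delta_{jk}-\partial_ju\cdot\partial_ku$ is symmetric and satisfies
$$\operatorname{div}T=0,\qquad |T|\le Ce(u),\qquad T\le e(u)\,\mathrm{Id},\qquad \operatorname{tr}T=d\,e(u)+2\varepsilon^{-2}f(u).\tag{2.3}$$
The divergence theorem gives $\int_{B_r(x)}\operatorname{tr}T\le r\int_{\partial B_r(x)}e(u)$, which is the monotonicity formula
$$r\,\partial_r\theta(x,r)\ge2r^{-d}\int_{B_r(x)}\varepsilon^{-2}f(u)\ge c\,b(x,r).\tag{2.4}$$
Consequently, if $r_1\ge10r_0$, there is $r\in[r_0,r_1/10]$ such that
$$\theta(x,5r)-\theta(x,r)+b(x,5r)\le \frac{C\,\theta(x,r_1)}{\log(r_1/r_0)}.\tag{2.5}$$
Indeed, integrating (2.4) over $[5r,10r]$ bounds the left side by $C(\theta(x,10r)-\theta(x,r))$. These differences telescope along $r=10^jr_0$.

### 2.2. A retraction onto the 2-skeleton

Let $k\ge3$ and $Q=[-\frac12,\frac12]^k$. The 2-skeleton $\Sigma$ of the grid of cubes $Q+z$, $z\in\mathbb Z^k$, consists of the points with at least $k-2$ coordinates in $\frac12+\mathbb Z$. It is a union of 2-planes.

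For $t\in Q$, let $\lambda(t)$ be the third smallest of $|t_1|,\dots,|t_k|$. When $\lambda(t)>0$, define $P(t)\in\Sigma$ by
$$P(t)_j=\frac{t_j}{2\max(|t_j|,\lambda(t))}.$$
Both $\lambda(t)$ and $P(t)-t$ agree on opposite faces of $Q$, so we extend them periodically. The set $\{\lambda=0\}$ is a locally finite union of affine subspaces of codimension 3. Off this set, $P$ is locally Lipschitz. We have
$$|P(t)-t|\le\tfrac12\sqrt k,\qquad |DP|\le C_k/\lambda,\qquad \int_Q\lambda^{-2}<\infty.\tag{2.6}$$
The last bound holds because $\lambda^{-2}\le3\sum_{i<j<l}(t_i^2+t_j^2+t_l^2)^{-1}$ on $Q$.

We will use the following chain rule. If $w\in H^1(B,\mathbb R^k)$ and $\int_B(1+|\nabla w|^2)\lambda(w)^{-2}<\infty$, then
$$P\circ w\in H^1(B),\qquad|\nabla(P\circ w)|\le C_k|\nabla w|/\lambda(w).\tag{2.7}$$
To see this, replace $\lambda$ by $\max(\lambda,\beta)$ in the definition of $P$, which makes $P$ Lipschitz, and let $\beta\downarrow0$.

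### 2.3. Projection onto the universal cover

Let $p:\widetilde{\mathcal N}\to\mathcal N$ be the universal covering. Since $\pi_1(\mathcal N)$ is finite, $\widetilde{\mathcal N}$ is compact. Embed it smoothly in some $\mathbb R^\ell$, $\ell\ge3$. After a dilation, its nearest point projection $\widetilde\Pi$ is smooth on its $4\sqrt\ell$-neighbourhood. Let $R=\max_{y\in\widetilde{\mathcal N}}|y|$.

**Lemma 2.** *Let $B\subset\mathbb R^n$ be a ball and $w\in H^1(B,\mathbb R^\ell)$ with $|w|\le R$. There is $w^\sharp\in H^1(B,\widetilde{\mathcal N})$ such that $w^\sharp=w$ a.e. on $\{w\in\widetilde{\mathcal N}\}$ and $\int_B|\nabla w^\sharp|^2\le C\int_B|\nabla w|^2$.*

*Proof.* Use §2.2 with $k=\ell$. Let $K_0$ be the union of the grid cubes at distance at most $2\sqrt\ell$ from $\widetilde{\mathcal N}$. Let $K$ be the union of $K_0$ and the closed squares of $\Sigma$ that meet $\overline B_{R+\sqrt\ell}$. Since $\widetilde{\mathcal N}$ is connected and simply connected, $\widetilde\Pi|_{K_0}$ extends over the finitely many remaining vertices, edges and squares to a Lipschitz map $F:K\to\widetilde{\mathcal N}$.

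Set $\zeta=\min(1,\operatorname{dist}(w,\widetilde{\mathcal N}))$ and, for $a\in Q$,
$$w_a=F\big(w+\zeta\,(P(w+a)-w)\big).$$
Because $|P(w+a)-w|\le\sqrt\ell$, the argument of $F$ lies in $K_0$ where $\zeta<1$, and in $\Sigma\cap K$ where $\zeta=1$. Also $w_a=w$ where $w\in\widetilde{\mathcal N}$.

By periodicity, $\int_Q\lambda(y+a)^{-2}da$ is a finite constant independent of $y$. By Fubini, (2.7) therefore applies for a.e. $a$. It gives $w_a\in H^1$ and $|\nabla w_a|\le C|\nabla w|/\lambda(w+a)$. Hence $\int_Q\int_B|\nabla w_a|^2\,dx\,da\le C\int_B|\nabla w|^2$, and we take $w^\sharp=w_a$ for a suitable $a$. ∎

## 3. The comparison inequality

**Lemma 3.** *For every $\tau\in(0,1)$ there are $\kappa\in(0,1)$ and $C_\tau$, depending only on $\tau,n,f,\mathcal N,M$, such that for $r\ge\varepsilon$,*
$$b(x,5r)\le\kappa\quad\Longrightarrow\quad\theta(x,r)\le\tau\,\theta(x,5r)+C_\tau .$$

*Proof.* By scaling, assume $x=0$, $r=1$ and $\varepsilon\le1$. Let $s\in(0,\frac15)$; the constants $C$ below do not depend on $s$. By the pigeonhole principle there are balls $G_j=B_{\rho+js}$, $0\le j\le5$, with $B_1\subset G_0\subset G_5\subset B_2$ and
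$$E(u,G_5\setminus G_0)\le10s\,E(u,B_2).$$
Choose $(1/s)$-Lipschitz functions $\chi,\psi$ with values in $[0,1]$ such that
$$\chi=1\text{ on }G_3,\quad\chi=0\text{ off }G_4,\qquad\psi=0\text{ on }G_1,\quad\psi=1\text{ off }G_2 .$$

*Step 1: push $G_3$ onto a 2-skeleton.* Use §2.2 with $k=n$. Put $h=s/\sqrt n$ and $\xi(t)=h(P(t)-t)$. Then $\xi$ is periodic and $|\xi|\le s/2$. For $a\in Q$ define
$$\Phi_a(x)=x+\chi(x)\,\xi(x/h+a),\qquad v_a=u\circ\Phi_a .\tag{3.1}$$
The map $\Phi_a$ is the identity off $G_4$. It sends $G_3$ into $\Sigma_a\cap B_2$, where $\Sigma_a=h(\Sigma-a)$. By (2.7), $v_a\in H^1$ and $|D\Phi_a(x)|\le C/\lambda(x/h+a)$.

Integrate first in $a$, substituting $t=x/h+a$ and using periodicity:
$$\int_QE(v_a,G_4\setminus G_1)\,da\le C\int_Q\lambda(t)^{-2}\int_{G_4\setminus G_1}e(u)\big(x+\chi(x)\xi(t)\big)\,dx\,dt .$$
For fixed $t$, the map $x\mapsto x+\chi(x)\xi(t)$ is the identity plus a $\frac12$-Lipschitz map. It is injective, has Jacobian at least $\frac12$, and sends $G_4\setminus G_1$ into $G_5\setminus G_0$. Therefore
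$$\int_QE(v_a,G_4\setminus G_1)\,da\le CE(u,G_5\setminus G_0)\le Cs\,E(u,B_2).\tag{3.2}$$

*Step 2: choose the translation.* Call $a$ *bad* if $\operatorname{dist}(u(x),\mathcal N)>2\delta$ at some $x\in\Sigma_a\cap B_2$. In that case (2.2) gives $B_{c\varepsilon}(x)\subset Z\cap B_5$, so $\mathcal H^2(\Sigma_a\cap Z\cap B_5)\ge c\varepsilon^2$. On the other hand, by Fubini,
$$\int_Q\mathcal H^2(\Sigma_a\cap Z\cap B_5)\,da=\binom n2h^{-d}\,|Z\cap B_5|\le Ch^{-d}\kappa\,\varepsilon^2 .$$
If $\kappa=\kappa(s)$ is small, the bad $a$ thus have measure less than $\frac12$. By (3.2) we can fix $a$ such that $v=v_a$ satisfies
$$\operatorname{dist}(v,\mathcal N)\le2\delta\ \text{ in }G_3,\qquad E(v,G_4\setminus G_1)\le Cs\,E(u,B_2).$$

*Step 3: lift and cut off.* Let $\Sigma^*=\{x:\lambda(x/h+a)=0\}$. Since $\Sigma^*$ is a locally finite union of affine subspaces of codimension 3, the set $G_3\setminus\Sigma^*$ is simply connected, by general position. On it, $\Pi v$ is locally Lipschitz, so it has a lift $\tilde v$ with $p\circ\tilde v=\Pi v$ and $|\nabla\tilde v|\le C|\nabla v|$. Almost every line parallel to a coordinate axis misses $\Sigma^*$, so $\tilde v\in H^1(G_3,\widetilde{\mathcal N})$.

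Apply Lemma 2 to $\psi\tilde v$ on $G_3$, and set
$$w=p\circ(\psi\tilde v)^\sharp+\psi\,(v-\Pi v)\quad\text{in }G_3 .\tag{3.3}$$
On $G_3\setminus G_2$ we have $w=v$. Extending $w$ by $v$ thus gives an $H^1$ map equal to $u$ off $G_4$.

In $G_3$ we have $\operatorname{dist}(w,\mathcal N)\le\psi\operatorname{dist}(v,\mathcal N)$, so $f(w)\le C\psi^2f(v)$ by (2.1). Lemma 2 gives
$$\int_{G_3}|\nabla w|^2\le C\int_{G_3}\big(\psi^2|\nabla v|^2+|\nabla\psi|^2\big).$$
Since $\psi=0$ on $G_1$, minimality yields
$$E(u,B_1)\le E(w,G_4)\le CE(v,G_4\setminus G_1)+Cs^{-2}\le Cs\,\theta(0,5)+Cs^{-2}.$$
Choose $s$ with $Cs\le\tau$. ∎

## 4. Clearing-out

**Proposition 4.** *There is $\eta=\eta(n,f,\mathcal N,M)>0$ such that, for $r\ge100\varepsilon$,*
$$E(u,B_{2r}(x_0))\le\eta\,r^d\log(r/\varepsilon)\quad\Longrightarrow\quad E(u,B_{r/10}(x_0))\le Cr^d .$$

*Proof.* Scale so that $x_0=0$ and $r=1$, and put $L=|\log\varepsilon|$. By monotonicity,
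$$\theta(x,r)\le\eta L\qquad\text{for all }x\in B_1,\ r\le1.\tag{4.1}$$
Choose $J=J(n)$ such that any ball of radius $5r$ is covered by $J$ balls of radius $r/2$ centred in it. Fix $\tau=1/(2J)$, and take $\kappa$ from Lemma 3. The constants $C$ below do not depend on $\eta$, and we choose $\eta$ so that $C\eta\le\kappa$ in the two places where this is needed.

*Step 1: the energy is bounded at scale $\sqrt\varepsilon$.* Let $x\in B_1$. By (4.1) and (2.5) with $(r_0,r_1)=(\sqrt\varepsilon,1)$, there is $r\in[\sqrt\varepsilon,\frac1{10}]$ with
$$\theta(x,5r)-\theta(x,r)+b(x,5r)\le C\eta\le\kappa .$$
Lemma 3 gives $\theta(x,r)\le\frac12(\theta(x,r)+\kappa)+C$. Hence
$$\theta(x,\sqrt\varepsilon)\le\theta(x,r)\le C.\tag{4.2}$$

*Step 2: the bad set is small at all larger scales.* Let $y\in Z\cap B_1$. By (2.2), $f(u)\ge c$ on $B_{c\varepsilon}(y)$, so $\theta(y,\varepsilon)\ge c$. By (4.2) and (2.5) with $(r_0,r_1)=(\varepsilon,\sqrt\varepsilon)$, there is $r_y\in[\varepsilon,\sqrt\varepsilon]$ with $b(y,5r_y)\le C/L$. Since $\theta(y,r_y)\ge c$, it follows that
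$$\varepsilon^{-2}|Z\cap B_{5r_y}(y)|\le\frac CL\,E(u,B_{r_y}(y)).\tag{4.3}$$
Call a ball $B_r(x)$ *admissible* if $B_{10r}(x)\subset B_1$. Suppose that $B_r(x)$ is admissible and $r\ge\sqrt\varepsilon$. Vitali's lemma gives disjoint balls $B_{r_y}(y)\subset B_{6r}(x)$ whose fivefold enlargements cover $Z\cap B_{5r}(x)$. Summing (4.3) and using (4.1), we obtain
$$b(x,5r)\le\frac CL\,\theta(x,6r)\le C\eta\le\kappa .$$

*Step 3: absorption.* Every admissible ball now satisfies
$$E(u,B_r(x))\le\tau E(u,B_{5r}(x))+C .$$
For $r\ge\sqrt\varepsilon$ this follows from Step 2 and Lemma 3. For $r<\sqrt\varepsilon$ it follows from (4.2).

Let $\mathcal E<\infty$ be the supremum of the energies of admissible balls. If $B_r(x)$ is admissible, so is every ball of radius $r/2$ centred in $B_{5r}(x)$. Therefore $\mathcal E\le\tau J\mathcal E+C=\frac12\mathcal E+C$, and $\mathcal E\le 2C$. The ball $B_{1/10}$ is admissible, which finishes the proof. ∎

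## 5. The limit measure

We now prove all of Theorem 1 except the quantization of $\Theta$.

**Assertions 3 and 4.** Suppose that $\overline B_{2r}(x)\subset\Omega$ and $\mu(\overline B_{2r}(x))<\eta r^d$. Proposition 4 applies to $u_i$ for large $i$ and gives $E(u_i,B_{r/10}(x))\le Cr^d$. This proves assertion 3. Assertion 4 follows from Fact 2 and a diagonal argument.

**Density.** The same bound shows that such a point $x$ is not in $S$. Moreover, $r^{-d}\mu(B_r(x))$ is nondecreasing in $r$, by (2.4). Thus $\Theta$ exists and is finite throughout $\Omega$, and $\Theta\ge c$ on $S$. The standard density comparison [S1, Theorem 3.2] gives
$$\mathcal H^d\llcorner S\le C\mu .\tag{5.1}$$

**Tangent planes.** Let $T_i$ be the stress tensor of $u_i$. By (2.3), along a subsequence $T_i\,dx/|\log\varepsilon_i|\rightharpoonup A\mu$ in $\Omega$, where $A$ is a bounded symmetric matrix field with
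$$\operatorname{div}(A\mu)=0,\qquad A\le\mathrm{Id},\qquad\operatorname{tr}A\ge d .$$
Let $x_0\in S$ be a Lebesgue point of $A$ with respect to $\mu$, and write $A_0=A(x_0)$ and $\Theta_0=\Theta(x_0)$. Any weak limit $\nu$ of $\mu_{x_0,r}$ as $r\to0$ satisfies
$$\operatorname{div}(A_0\nu)=0,\qquad\nu(B_\rho)=\Theta_0\,\omega_d\rho^d\quad\text{for all }\rho>0 .$$
The first identity says that $\nu$ is invariant under translations in $V=\operatorname{range}A_0$. The second, as $\rho\to\infty$, then forces $\dim V\le d$. So $A_0$ has at most $d$ nonzero eigenvalues. Each is at most 1 and their sum is at least $d$. Hence $\dim V=d$, and $A_0$ is the orthogonal projection onto $V$.

By invariance, $\nu=\nu'\otimes(\mathcal H^d\llcorner V)$ for a measure $\nu'$ on $V^\perp$, and
$$\Theta_0=\int_{V^\perp}(1-|y|^2/\rho^2)_+^{d/2}\,d\nu'(y)\qquad\text{for all }\rho>0 .$$
Letting $\rho\to0$ and $\rho\to\infty$ gives $\nu'(\{0\})=\Theta_0=\nu'(V^\perp)$. The limit is therefore unique:
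$$\mu_{x_0,r}\rightharpoonup\Theta_0\,\mathcal H^d\llcorner V\qquad\text{as }r\to0.\tag{5.2}$$

This holds at $\mu$-a.e. $x_0$, and hence, by (5.1), at $\mathcal H^d$-a.e. $x_0\in S$. Fact 3 and (5.1) give assertion 1 and the formula $\mu=\Theta\,\mathcal H^d\llcorner S$. Since $A$ is almost everywhere the projection onto the tangent plane, the equation $\operatorname{div}(A\mu)=0$ says exactly that the varifold is stationary.

## 6. Quantization

We first let the boundary datum in Fact 1 vary.

**Lemma 5.** *Let $\varepsilon_i\to0$, and let $\gamma_i\in H^1(\mathbb S^1,\mathbb R^m)$ satisfy $|\gamma_i|\le M$ and $E_{\varepsilon_i}(\gamma_i,\mathbb S^1)=O(1)$. Then, along a subsequence, $I_{\varepsilon_i}(\gamma_i)=|\sigma|_*|\log\varepsilon_i|+O(1)$ for some class $\sigma$.*

*Proof.* A subsequence converges uniformly to some $\gamma\in H^1(\mathbb S^1,\mathcal N)$. For large $i$, the homotopy
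$$H_i(t,\cdot)=\Pi\big((1-t)\gamma_i+t\gamma\big)+(1-t)(\gamma_i-\Pi\gamma_i),\qquad0\le t\le1,$$
joins $\gamma_i$ to $\gamma$. It is bounded in $H^1$, and $f(H_i)\le Cf(\gamma_i)$ by (2.1). So its energy is $O(1)$.

Shrinking a planar map from the unit disc to the disc of radius $\frac12$ does not increase its energy. Inserting $H_i$ in the remaining annulus, in either direction, gives $I_{\varepsilon_i}(\gamma_i)=I_{\varepsilon_i}(\gamma)+O(1)$. Now apply Fact 1. ∎

Fix a point $x_0$ as in (5.2). We show that $\Theta_0$ is one of the numbers $|\sigma|_*$. Use coordinates $(y,z)\in V^\perp\times V=\mathbb R^2\times\mathbb R^d$, and write $D_r\subset\mathbb R^2$ and $B'_r\subset\mathbb R^d$ for balls.

**Step 1: blow up.** We have $|\nabla_zu_i|^2=d\,e(u_i)-\operatorname{tr}(A_0T_i)$. Hence
$$|\log\varepsilon_i|^{-1}|\nabla_zu_i|^2\,dx\rightharpoonup\operatorname{tr}\big(A_0(A_0-A)\big)\,\mu .$$
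Since $x_0$ is a Lebesgue point of $A$, the limit has mass $o(r^d)$ on $\overline B_{10r}(x_0)$.

Take $r_k\to0$, and consider the maps $u_{i_k}(x_0+r_k\,\cdot)$, with parameters $\varepsilon_{i_k}/r_k$. Let $i_k\to\infty$ sufficiently fast; in particular, arrange that $|\log r_k|=o(|\log\varepsilon_{i_k}|)$. By (5.2) we obtain a sequence of local minimizers on $B_{10}$, with parameters tending to zero, such that
$$L^{-1}e(u)\,dx\rightharpoonup\Theta_0\,\mathcal H^d\llcorner V,\qquad\int_{B_{10}}|\nabla_zu|^2=o(L).\tag{6.1}$$
Here and below we suppress the index, writing $u$, $\varepsilon$ and $L=|\log\varepsilon|$ for the rescaled sequence. By Proposition 4, the energy of $u$ is $O(1)$ on compact subsets of $B_{10}\setminus V$.

Fix $s\in(0,\frac1{10})$. From now on, $C$ may depend on $\Theta_0$ but not on $s$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to the sequence with $s$ fixed, and inequalities are asserted for all sufficiently late terms.

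**Step 2: freeze one slice.** Let
$$\Lambda=D_2\times B'_1,\qquad\Lambda'=D_1\times B'_{1-s},$$
and choose $\chi\in C_c^\infty(\Lambda,[0,1])$ with $\chi=1$ on $\Lambda'$. For $a\in B_1'$ put
$$g_a(y)=u(y,a),\qquad w_a(y,z)=u\big(y,\ a+(1-\chi(y,z))\,z\big).$$
Thus $w_a=g_a(y)$ on $\Lambda'$, and $w_a=u(y,a+z)$ near $\partial\Lambda$. Consider
$$X(a)=E(g_a,D_1),\qquad Y(a)=E(w_a,\Lambda\setminus\Lambda'),\qquad W(a)=E(g_a,D_1\setminus D_s),$$
and denote the mean over $a\in B'_1$ by $\langle\cdot\rangle$. Fubini's theorem and Step 1 give
$$\langle X\rangle\le(\Theta_0+o(1))L,\qquad\langle W\rangle=O(1).$$

To estimate $Y$, let $q=2e(u)+C_s|\nabla_zu|^2$, where $C_s$ is large and depends on $\chi$. The chain rule gives $e(w_a)(y,z)\le q(y,a+(1-\chi)z)$. For fixed $(y,z)\in\Lambda$, it follows that
$$\langle e(w_a)(y,z)\rangle\le\omega_d^{-1}\int_{B_2'}q(y,z')\,dz'.$$
Integrating over $\Lambda\setminus\Lambda'$ and using (6.1), we get
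$$\langle Y\rangle\le\int_{(D_2\setminus D_1)\times B_2'}q+Cs\int_{D_1\times B_2'}q\le(Cs+o(1))L .$$

The nonnegative function
$$\frac XL+\frac{Y}{\sqrt s\,L}+\frac{sW}{1+\langle W\rangle}$$
therefore has mean at most $\Theta_0+C\sqrt s$. Choose $a$ where it does not exceed its mean, and write $g=g_a$ and $w=w_a$. Then
$$X(a)\le(\Theta_0+C\sqrt s)L,\qquad Y(a)\le C\sqrt s\,L,\qquad W(a)=O(1).\tag{6.2}$$
Passing to a subsequence, we may assume that the chosen points $a$ converge.

**Step 3: the lower bound for $\Theta_0$.** Since $W(a)=O(1)$, there is $\rho\in(s,2s)$ with $E(g,\partial D_\rho)=O(1)$. Let $\hat g$ equal $g$ outside $D_\rho$ and minimize the planar energy in $D_\rho$ with the same boundary values. Apply Lemma 5 to $g(\rho\,\cdot)$ with parameter $\varepsilon/\rho$, and use $W(a)=O(1)$ again. Along a subsequence we find a class $\sigma$ such that
$$E(\hat g,D_1)=|\sigma|_*L+O(1).\tag{6.3}$$
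Since $E(\hat g,D_1)\le X(a)$, (6.2) gives
$$|\sigma|_*\le\Theta_0+C\sqrt s.\tag{6.4}$$

**Step 4: the upper bound for $\Theta_0$.** On the cylinder $D_\rho\times(-s,s)\subset\mathbb R^3$, let $\Gamma(y,t)$ be the 0-homogeneous map with boundary values $\hat g(y)$ on the bottom, and $g(y)$ on the top and the side. These values form an $H^1$ map on the boundary, because $\hat g=g$ on $\partial D_\rho$. As $s<\rho<2s$, integration along rays in $\mathbb R^3$ gives $\Gamma\in H^1$ and
$$E\big(\Gamma,D_\rho\times(-s,s)\big)\le Cs\big(E(\hat g,D_\rho)+E(g,D_\rho)+sE(g,\partial D_\rho)\big)\le CsL .$$
Define
$$\hat w(y,z)=\begin{cases}\hat g(y),&y\in D_\rho,\ |z|\le1-3s,\\ \Gamma(y,|z|-1+2s),&y\in D_\rho,\ 1-3s<|z|<1-s,\\ w(y,z),&\text{elsewhere in }\Lambda.\end{cases}$$
Since $w=g(y)$ on $\Lambda'$, the traces match. So $\hat w\in H^1(\Lambda)$, and $\hat w=u(y,a+z)$ near $\partial\Lambda$.

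By polar coordinates in $z$, the middle region has energy at most $CsL$. On the rest of $\Lambda'$ we have $\hat w=\hat g(y)$. Using (6.1), minimality, (6.2) and (6.3), we obtain
$$\begin{aligned}(\omega_d\Theta_0+o(1))L&=E\big(u,D_2\times B_1'(a)\big)\le E(\hat w,\Lambda)\\&\le\omega_dE(\hat g,D_1)+CsL+Y(a)\le\big(\omega_d|\sigma|_*+C\sqrt s\big)L .\end{aligned}$$

Together with (6.4), this shows that $\Theta_0$ lies within $C\sqrt s$ of the finite set $\{|\sigma|_*:\sigma\in[\mathbb S^1,\mathcal N]\}$. Since $s$ is arbitrary, $\Theta_0$ belongs to that set. This completes the proof of Theorem 1. ∎
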